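\documentclass[a4paper,11pt]{llncs}
\usepackage[a4paper,margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}
\begin{document}
\title{Counting non-isotopic semifields of non-square order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The largest known families of semifields of odd order all have square order. For odd non-square orders $N$, the best counts we know of are of size $N^{1/3+o(1)}$. We construct semifields of order $q^{3m}$ from the cross product and an irreducible semilinear map, and we classify them up to isotopy. Three explicit invariants decide the question, and they show that the family has about $q^{m+4}$ isotopy classes. In particular, for every prime $p$ and every multiple $n$ of $9$ there are at least $(1-o(1))N^{7/9}/n$ non-isotopic semifields of order $N=p^n$. The autotopism groups in this family are small, so we control isotopisms through the geometry of the zero divisors over an algebraic closure.
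\end{abstract}

\section{Introduction}

A finite \textbf{semifield} is a finite set $S$ with at least two elements, an addition $+$ and a multiplication $\circ$, subject to four conditions.
\begin{enumerate}[(S1)]
\item Addition makes $S$ an abelian group.
\item The product $x\circ y$ is additive in $x$ and additive in $y$.
\item A product of two non-zero elements is non-zero.
\item Multiplication has a two-sided identity.
\end{enumerate}
If (S4) is not required, one speaks of a \textbf{pre-semifield}. Its additive group is always a vector space over a prime field $\F_p$, so its order is a prime power $N=p^n$.

An \textbf{isotopism} from a pre-semifield $(S,+,\circ)$ to a pre-semifield $(S',+,\circ')$ is a triple $(H,L,M)$ of additive bijections $S\to S'$ with
\[
H(x\circ y)=L(x)\circ' M(y)\qquad\text{for all }x,y\in S.
\]
If one exists, the two are \textbf{isotopic}. The isotopisms from a pre-semifield to itself form its \textbf{autotopism group}. Every pre-semifield is isotopic to a semifield~\cite{Knuth}, and by a theorem of Albert~\cite{Albert} isotopy classes correspond to isomorphism classes of semifield planes. We write $s(N)$ for the number of isotopy classes of order $N$.

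Kantor~\cite{Kantor} conjectured that $s(N)$ is not bounded by a polynomial in $N$. For even $N$ this follows from the work of Kantor and Williams~\cite{KW}. For odd $N$, G\"olo\u{g}lu and K\"olsch~\cite{GKT} counted the Taniguchi semifields and obtained up to $N^{2/3+o(1)}$ classes. Very recently, K\"olsch, Santonastaso and Zhou~\cite{KSZ} proved the conjecture in every odd characteristic: $s(p^n)>p^{n(v-5)}$ if $2^v$ divides $n$ and $v\ge6$.

Both results on odd orders need $n$ to be even. The Taniguchi semifields are defined on two copies of a field, and the semifields of~\cite{KSZ} come from a tower of quadratic extensions. When $p$ and $n$ are both odd, the best lower bounds we know of come from twisted fields and cyclic semifields, and they do not exceed $N^{1/3+o(1)}$.

In this paper we raise that exponent to $7/9$. We construct a family of pre-semifields of order $q^{3m}$ and determine exactly when two of its members are isotopic. For $m=3$ the resulting count is
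\begin{equation}\label{eq:intro}
s(p^n)\ \ge\ \frac{(q^3-q)(q-2)(q^3-2)}{n}\qquad\text{whenever } 9\mid n \text{ and } q=p^{n/9}.
\end{equation}
The right-hand side is $(1-o(1))N^{7/9}/n$ as $N\to\infty$. So there are non-square odd orders with more semifields than the Taniguchi family provides at square orders of comparable size. The bound is still polynomial in $N$. We do not prove Kantor's conjecture for odd non-square orders, and we do not improve on~\cite{KSZ} when $n$ is divisible by a high power of $2$.

The construction extends the commutative family of G\"olo\u{g}lu and K\"olsch~\cite{GK26}. In our notation, that family has the multiplication $x\wedge Ty-Tx\wedge y$ for a semilinear map $T$ of a three-dimensional space. We show that the four products of $x,Tx$ with $y,Ty$ can be combined with almost arbitrary coefficients. This was suggested by the APN functions in~\cite{BBMM,LZLQ}, which contain analogous additional terms. The main task is to show that the new coefficients cannot be removed by an isotopism. In~\cite{GKT} the corresponding step uses a large group of autotopisms, which is not available here. We use the determinant of the multiplication instead, an idea that goes back to Menichetti~\cite{Menichetti} and was recently developed by Nagy and Zhou~\cite{NZ}.

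Section~\ref{sec:setup} introduces the family and lists its evident isotopisms. Section~\ref{sec:geometry} shows that every isotopism is semilinear over a large field. Section~\ref{sec:isotopy} uses this to obtain the classification, Theorem~\ref{thm:isotopy}. The classes are counted in Theorem~\ref{thm:count} of Section~\ref{sec:count}, and Section~\ref{sec:comparison} compares the result with other families.

\section{The setup}\label{sec:setup}

\begin{notation}
\begin{itemize}
\item[]
\item $p$ is a prime, $q=p^e$, and $m\ge3$.
\item $K=\F_q$ and $F=\F_{q^m}$. The norm from $F$ to $K$ is $\Nm$, and $\sigma$ is a generator of $\Gal(F/K)$.
\item $V=F^3$ and $Z=\Lambda^2_FV$. We identify $Z$ with $V$ so that $x\wedge y$ is the cross product.
\item For a linear or semilinear map $L$ of $V$, the map $\Lambda^2L$ of $Z$ is given by $x\wedge y\mapsto Lx\wedge Ly$.
\end{itemize}
\end{notation}

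Let $T$ be a $\sigma$-semilinear bijection of $V$. Then $T^m$ is $F$-linear, and we denote its characteristic polynomial by $\chi_T$. Conjugation by $T$ fixes $T^m$ and applies $\sigma$ to characteristic polynomials, so $\chi_T\in K[X]$. We call $T$ \textbf{irreducible} if $\chi_T$ is irreducible over $K$. The following facts are known (see~\cite{Dempwolff,KL}); we include the short proof.

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item If $T$ is irreducible and $x\ne0$, then $x,Tx,T^2x$ is an $F$-basis of $V$.
\item The map $T\mapsto\chi_T$ induces a bijection from the $\GL(V)$-conjugacy classes of irreducible $\sigma$-semilinear maps to the monic irreducible cubics over $K$.
\item The centralizer in $\GL(V)$ of an irreducible map $T$ is the multiplicative group of the field $K[T^m]\cong\F_{q^3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, $T$ leaves invariant a subspace of dimension $1$ or $2$. The characteristic polynomial of $T^m$ on this subspace lies in $K[X]$ and divides $\chi_T$, which is impossible.

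Fix a monic irreducible cubic $f\in K[X]$. Put $E=K[X]/(f)$ and $A=F[X]/(f)$, and let $\xi$ be the class of $X$. Then $\sigma$ acts on $A$ through the coefficients, with fixed ring $E$. If $\chi_T=f$, then $V$ is a free $A$-module of rank one on which $\xi$ acts as $T^m$, because $f$ is separable. Hence $T$ corresponds to a map $T_t\colon v\mapsto tv^\sigma$ of $A$, where $t\in A^*$ has norm $tt^\sigma\cdots t^{\sigma^{m-1}}=\xi$. Conversely, every such $t$ gives $\chi_{T_t}=f$.

The ring $A$ is a product of finite fields that are permuted transitively by $\sigma$. So the norm $A^*\to E^*$ is surjective, as it is for finite fields. The map $c\mapsto c^\sigma/c$ on $A^*$ has kernel $E^*$, so by counting its image is the kernel of the norm. Since $c^{-1}T_tc=T_{tc^\sigma/c}$, part (b) follows. Finally, an $F$-linear map commuting with $T_t$ commutes with $\xi$, so it is multiplication by some $c\in A$. It commutes with $T_t$ exactly when $c^\sigma=c$. This proves (c).
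\qed
\end{proof}

We call a matrix $B=(b_{ij})_{i,j\in\{0,1\}}$ over $F$ \textbf{admissible} if
\[
\det B\ne0\qquad\text{and}\qquad \Nm(b_{01})\ne\Nm(b_{10}).
\]

\begin{theorem}\label{thm:construction}
If $T$ is irreducible and $B$ is admissible, then
\begin{equation}\label{eq:general}
x\circ y=b_{00}\,x\wedge y+b_{01}\,x\wedge Ty+b_{10}\,Tx\wedge y+b_{11}\,Tx\wedge Ty
\end{equation}
is the multiplication of a pre-semifield of order $q^{3m}$.
\end{theorem}
\begin{proof}
The product is $K$-bilinear. Suppose that $x\ne0$ and $x\circ y=0$. With $w_i=b_{i0}y+b_{i1}Ty$, this says
\[
x\wedge w_0+Tx\wedge w_1=0.
\]
Taking the exterior product with $Tx$ and with $x$ shows that $w_0$ and $w_1$ lie in the plane $U=\langle x,Tx\rangle$; this is Cartan's lemma. As $B$ is invertible, $y$ and $Ty$ lie in $U$. Hence $Ty\in U\cap TU$, and this intersection is $\langle Tx\rangle$ by Lemma~\ref{lem:T}(a). So $y=\lambda x$ for some $\lambda\in F$, and
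\[
0=x\circ y=(b_{01}\lambda^\sigma-b_{10}\lambda)\,x\wedge Tx .
\]
Taking norms in $b_{01}\lambda^\sigma=b_{10}\lambda$ gives $\lambda=0$.
\qed
\end{proof}

\begin{remark}\label{rem:GK}
For odd $q$ and $m$ one may take $b_{00}=b_{11}=0$ and $b_{01}=-b_{10}=1$. Then~\eqref{eq:general} is the polarization of $x\mapsto x\wedge Tx$. These are the commutative pre-semifields of~\cite{GK26}. Indeed, the map $(F_1,F_2,F_3)$ defined there with parameters $a,b,c$ satisfies $v\wedge Tv=(-F_3,-F_1-bF_3,F_2)$ for
$T(v_1,v_2,v_3)=(-cv_1^\sigma-av_2^\sigma-bv_3^\sigma,\,v_3^\sigma,\,v_1^\sigma)$.
\end{remark}

Our classification concerns the generic case, in which no entry of $B$ is zero. We can then divide the product by $b_{00}$ and replace $T$ by $(b_{10}/b_{00})T$, which is again irreducible. The result is the isotopic multiplication
\begin{equation}\label{eq:normal}
x\circ y=(x+Tx)\wedge y+a\,(x+rTx)\wedge Ty,
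\qquad a=\frac{b_{01}}{b_{10}},\quad r=\frac{b_{00}b_{11}}{b_{01}b_{10}}.
\end{equation}
We denote the pre-semifield~\eqref{eq:normal} by $P(\sigma,T,a,r)$. Its parameters are subject only to the following conditions:
\begin{itemize}
\item $T$ is $\sigma$-semilinear and irreducible,
\item $a\in F$ and $\Nm(a)\notin\{0,1\}$,
\item $r\in F\setminus\{0,1\}$.
\end{itemize}

Two kinds of isotopisms are evident. We let $\rho\in\Aut(F)$ act on $V$ and $Z$ coordinatewise, and we write $T^\rho=\rho T\rho^{-1}$. The polynomial $\chi_{T^\rho}$ is then $\chi_T^\rho$, obtained by applying $\rho$ to the coefficients of $\chi_T$.

\begin{proposition}\label{prop:evident}
Let $\P=P(\sigma,T,a,r)$.
\begin{enumerate}[(a)]
\item $\P$ is isotopic to $P(\sigma^{-1},r^{-1}T^{-1},a^{-1},r)$.
\item For $\rho\in\Aut(F)$, the triple $(\rho,\rho,\rho)$ is an isotopism from $\P$ to $\P^\rho=P(\sigma,T^\rho,a^\rho,r^\rho)$.
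\end{enumerate}
\end{proposition}
\begin{proof}
Substitute $T^{-1}x$ and $T^{-1}y$ for $x$ and $y$ in~\eqref{eq:normal}. This gives a product of the form~\eqref{eq:general} for the map $T^{-1}$, with $b_{00}=ar$, $b_{10}=a$ and $b_{01}=b_{11}=1$. Normalizing it as above yields (a). Part (b) follows by applying $\rho$ to~\eqref{eq:normal}.
\qed
\end{proof}

\section{Geometric preliminaries}\label{sec:geometry}

An isotopism is only assumed to be additive. The aim of this section is to show that in our family it must respect the $F$-structure of $V$. The first step is standard.

\begin{lemma}\label{lem:centre}
The three components of an isotopism between $K$-bilinear pre-semifields are $K$-semilinear, with a common automorphism of $K$.
\end{lemma}
\begin{proof}
For a pre-semifield, consider the ring of all triples $(A_0,A_1,A_2)$ of additive maps such that $A_0(x\circ y)=A_1x\circ y=x\circ A_2y$ for all $x,y$. If $A_1x=0$ for some $x\ne0$, then $A_2=0$, and hence the whole triple vanishes. So this finite ring has no zero divisors and is a field. The scalars from $K$ form its unique subfield of order $q$. An isotopism conjugates the two fields, and therefore also these two subfields.
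\qed
\end{proof}

Let $\Omega$ be an algebraic closure of $F$, and put $V_\Omega=\Omega\otimes_KV$ and $Z_\Omega=\Omega\otimes_KZ$. All $K$-linear and $K$-bilinear maps extend to these spaces. This includes $T$, the product $\circ$, and the action of $F$ on $V$ and $Z$. The action of $F$ diagonalizes:
\[
V_\Omega=\bigoplus_{\alpha\in\Gal(F/K)}V(\alpha),\qquad Z_\Omega=\bigoplus_{\alpha\in\Gal(F/K)}Z(\alpha).
\]
Here $\lambda\in F$ acts on $V(\alpha)$ and $Z(\alpha)$ as the scalar $\lambda^\alpha\in\Omega$. Each summand has dimension $3$. We call the spaces $V(\alpha)$ the \textbf{blocks}; they do not depend on $\sigma$, $T$ or $B$. The map $T$ sends $V(\alpha\sigma)$ onto $V(\alpha)$. The $q$-th power map of $\Omega$ induces a map $\Phi$ of $V_\Omega$ that commutes with the extension of every $K$-linear map. It sends $V(\alpha)$ onto $V(\alpha\phi)$, where $\phi$ is the $q$-th power map of $F$.

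We use the following coordinates. Put $W=V(\id)$, so that $Z(\id)=\Lambda^2_\Omega W$, and write $\pi$ for the projections onto these two summands. For $x\in V_\Omega$, $z\in Z_\Omega$ and $g\in\mathbb Z$, set
\[
x_g=\pi(T^gx)\in W,\qquad z_g=\pi\bigl((\Lambda^2T)^gz\bigr)\in\Lambda^2W .
\]
Then $V_\Omega$ is identified with the space of sequences $(x_g)$ in $W$ that satisfy
\[
x_{g+m}=Sx_g,\qquad\text{where } S=T^m|_W .
\]
The block $V(\sigma^h)$ consists of the sequences supported on the residue class of $h$ modulo $m$, and likewise for $Z(\sigma^h)$. The map $S$ has characteristic polynomial $\chi_T$, so its three eigenvalues are distinct and non-zero. The product~\eqref{eq:general} becomes
\begin{equation}\label{eq:split}
(x\circ y)_g=\sum_{i,j\in\{0,1\}}b_{ij}^{\sigma^g}\,x_{g+i}\wedge y_{g+j}.
\end{equation}

For $x\in V_\Omega$, let $\ell_x$ be the map $y\mapsto x\circ y$. For $g\in\mathbb Z/m\mathbb Z$, define
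\[
D_g=\{x\in V_\Omega:\ x_g,\,x_{g+1},\,x_{g+2}\text{ are linearly dependent}\}.
\]
Since $m\ge3$, the nine coordinates of $x_g,x_{g+1},x_{g+2}$ are independent linear forms on $V_\Omega$. Thus $D_g$ is the irreducible hypersurface defined by a generic $3\times3$ determinant.

\begin{lemma}\label{lem:divisor}
Let $T$ be irreducible and $B$ admissible. Then $\ell_x$ is singular if and only if $x\in D_g$ for some $g$.
\end{lemma}
\begin{proof}
Suppose that $x$ lies in no $D_g$ and that $x\circ y=0$. We argue as in Theorem~\ref{thm:construction}, now using~\eqref{eq:split}. For every $g$, Cartan's lemma and $\det B\ne0$ show that $y_g$ and $y_{g+1}$ lie in $\langle x_g,x_{g+1}\rangle$. Hence
\[
y_g\in\langle x_{g-1},x_g\rangle\cap\langle x_g,x_{g+1}\rangle=\langle x_g\rangle .
\]
Write $y_g=\lambda_gx_g$, so that $\lambda_{g+m}=\lambda_g$. Then~\eqref{eq:split} gives $b_{01}^{\sigma^g}\lambda_{g+1}=b_{10}^{\sigma^g}\lambda_g$. Applying this relation $m$ times gives $\Nm(b_{01})\lambda_g=\Nm(b_{10})\lambda_g$, and so $y=0$.

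The set of all $x$ for which $\ell_x$ is singular is the zero set of a form of degree $3m$. We have just shown that it lies in $\bigcup_gD_g$. It is therefore a union of some of the $D_g$, and at least one occurs. It is also invariant under $\Phi$. Now $D_g$ is the set of all $x$ such that the components of $x,Tx,T^2x$ in $V(\sigma^g)$ are dependent. So $\Phi$ permutes the $D_g$ transitively, and all of them occur.
\qed
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $(H,L,M)$ be a $K$-linear isotopism between two pre-semifields as in Theorem~\ref{thm:construction}, possibly defined with different generators $\sigma$. Then $L$ and $M$ each permute the blocks.
\end{lemma}
\begin{proof}
Interchanging $x$ and $y$ in~\eqref{eq:general} replaces $B$ by the negative of its transpose, which is again admissible. So it suffices to treat $L$. The map $L$ preserves the rank of $\ell_x$. By Lemma~\ref{lem:divisor}, it therefore carries the hypersurfaces $D_g$ of the first pre-semifield to those of the second. We show that the blocks can be recovered from these hypersurfaces and the ranks.

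Suppose first that $m\ge4$. For every non-zero $3\times3$ matrix $A$ there is a singular matrix $X$ such that $X+A$ is invertible. Hence
\[
C_g:=\{v:D_g+v=D_g\}=\bigoplus_{h\not\equiv g,\,g+1,\,g+2}V(\sigma^h).
\]
As $m\ge4$, the space $C_{g-2}+C_{g-1}+C_g$ is the sum of all blocks other than $V(\sigma^g)$. These $m$ spaces are therefore the maximal proper subspaces of $V_\Omega$ among all sums of spaces $C_g$. The blocks are the intersections of $m-1$ of them.

Now let $m=3$. The singular locus of $D_g$ consists of all $x$ with $\dim\langle x_g,x_{g+1},x_{g+2}\rangle\le1$. Let $x$ lie in the singular locus of every $D_g$. If $x$ is not in a block, then successive non-zero terms of its sequence have indices differing by at most $2$. So all terms lie on one line of $W$, and this line is invariant under $S$. Let $e_1,e_2,e_3$ be an eigenbasis of $S$, with eigenvalues $s_1,s_2,s_3$. The intersection of the three singular loci is then the union of six subspaces of dimension $3$, namely the three blocks and the spaces
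\[
E_i=\{x:x_g\in\langle e_i\rangle\text{ for all }g\},\qquad i=1,2,3.
\]
We tell the two kinds apart by rank. If $x\in V(\sigma^g)$, then $x\circ y$ has at most two non-zero components, each confined to a plane that depends only on $x$. So $\ell_x$ has rank at most $4$.

Next let $x\in E_1$, say $x_g=u_ge_1$, and put
\[
c_g=b_{00}^{\sigma^g}u_g+b_{10}^{\sigma^g}u_{g+1},\qquad d_g=b_{01}^{\sigma^g}u_g+b_{11}^{\sigma^g}u_{g+1}.
\]
Since $B$ is invertible, $x$ can be chosen so that no $c_g$ and no $d_g$ is zero. By~\eqref{eq:split}, for $j=2,3$ the coefficients of $e_1\wedge e_j$ in $x\circ y$ are obtained from the coefficients of $e_j$ in $y$ by the matrix
\[
\begin{pmatrix}c_0&d_0&0\\0&c_1&d_1\\s_jd_2&0&c_2\end{pmatrix}.
\]
This matrix has rank at least $2$ and determinant $c_0c_1c_2+s_jd_0d_1d_2$. Because $s_2\ne s_3$, it is invertible for at least one $j$. Thus $\ell_x$ has rank at least $5$. The same holds for suitable elements of $E_2$ and $E_3$. The blocks are therefore exactly those of the six subspaces on which the rank never exceeds $4$.
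\qed
\end{proof}

The next theorem reduces the isotopy question to linear algebra over $F$. It applies to every isotopism.

\begin{theorem}\label{thm:semilinear}
Let $(H,L,M)$ be an isotopism from $\P=P(\sigma,T,a,r)$ to $\P'=P(\sigma',T',a',r')$. Then $\sigma'\in\{\sigma,\sigma^{-1}\}$. If $\sigma'=\sigma$, then $H$, $L$ and $M$ are $F$-semilinear with a common automorphism of $F$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:centre} and Proposition~\ref{prop:evident}(b), we may replace $\P$ by a suitable $\P^\rho$ and assume that the isotopism is $K$-linear. By Lemma~\ref{lem:blocks}, the maps $L$ and $M$ permute the blocks. Both commute with $\Phi$, which permutes the blocks in one cycle. So there are $\eta,\theta\in\Gal(F/K)$ such that
\[
LV(\alpha)=V(\alpha\eta),\qquad MV(\alpha)=V(\alpha\theta)\qquad\text{for all }\alpha.
\]
Equivalently, $L$ and $M$ are $F$-semilinear with automorphisms $\eta^{-1}$ and $\theta^{-1}$. Using Proposition~\ref{prop:evident}(b) again, we may assume that $\eta=\id$.

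Let $\Pi(\alpha,\beta)$ be the span of all products $x\circ y$ with $x\in V(\alpha)$ and $y\in V(\beta)$. Define $\Pi'$ in the same way for $\P'$. Then
\begin{equation}\label{eq:Pi}
H\,\Pi(\alpha,\beta)=\Pi'(\alpha,\beta\theta).
\end{equation}
All four coefficients in~\eqref{eq:normal} are non-zero and $m\ge3$. So~\eqref{eq:split} gives the following description.
\begin{itemize}
\item $\Pi(\alpha,\alpha\sigma)=\Pi(\alpha\sigma,\alpha)=Z(\alpha)$.
\item $\Pi(\alpha,\alpha)$ is a subspace of $Z(\alpha\sigma^{-1})\oplus Z(\alpha)$ with non-zero projections onto both summands.
\item $\Pi(\alpha,\beta)=0$ for all other pairs.
\end{itemize}
Consequently, the pairs $(\alpha,\alpha)$ are exactly the pairs whose space is non-zero and differs from the space of every other pair. The same is true for $\P'$, so~\eqref{eq:Pi} forces $\theta=\id$. Comparing the pairs with non-zero spaces now gives $\{\sigma,\sigma^{-1}\}=\{\sigma',\sigma'^{-1}\}$. If $\sigma'=\sigma$, then~\eqref{eq:Pi} with $\beta=\alpha\sigma$ says that $HZ(\alpha)=Z(\alpha)$ for all $\alpha$. So $H$ is $F$-linear, as are $L$ and $M$. Undoing the two replacements of $\P$ proves the theorem.
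\qed
\end{proof}

\section{Settling the isotopy question}\label{sec:isotopy}

It remains to find the $F$-linear isotopisms.

\begin{proposition}\label{prop:linear}
The $F$-linear isotopisms from $P(\sigma,T,a,r)$ to $P(\sigma,T',a',r')$ are the triples $(\mu\Lambda^2L,\,L,\,\mu L)$ with $L\in\GL(V)$ and $\mu\in F^*$ such that
\[
LT=T'L,\qquad a\mu=a'\mu^\sigma,\qquad r=r'.
\]
\end{proposition}
\begin{proof}
Let $H,L,M$ be $F$-linear bijections. Each term in the equation $H(x\circ y)=Lx\circ'My$ is linear or $\sigma$-semilinear in $x$, and likewise in $y$. Since $\sigma\ne\id$, the equation splits into four:
\begin{align}
H(x\wedge y)&=Lx\wedge My,\label{eq:00}\\
H(Tx\wedge y)&=T'Lx\wedge My,\label{eq:10}\\
aH(x\wedge Ty)&=a'\,Lx\wedge T'My,\label{eq:01}\\
arH(Tx\wedge Ty)&=a'r'\,T'Lx\wedge T'My.\label{eq:11}
\end{align}
Putting $y=x$ in~\eqref{eq:00} shows that every non-zero vector is an eigenvector of $L^{-1}M$. So~\eqref{eq:00} holds if and only if $M=\mu L$ and $H=\mu\Lambda^2L$ for some $\mu\in F^*$. Given this, \eqref{eq:10} says that $(LTx-T'Lx)\wedge Ly=0$ for all $x,y$, that is, $LT=T'L$. The last two equations then become $a\mu=a'\mu^\sigma$ and $ar\mu=a'r'\mu^\sigma$.
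\qed
\end{proof}

\begin{theorem}\label{thm:isotopy}
Let $\P=P(\sigma,T,a,r)$ and $\P'=P(\sigma',T',a',r')$. If $\sigma'\notin\{\sigma,\sigma^{-1}\}$, then $\P$ and $\P'$ are not isotopic. The case $\sigma'=\sigma^{-1}$ is reduced to the case $\sigma'=\sigma$ by Proposition~\ref{prop:evident}(a). If $\sigma'=\sigma$, then $\P$ and $\P'$ are isotopic if and only if there is $\rho\in\Aut(F)$ with
\[
\chi_{T'}=\chi_T^\rho,\qquad \Nm(a')=\Nm(a)^\rho,\qquad r'=r^\rho .
\]
\end{theorem}
\begin{proof}
The first claim is part of Theorem~\ref{thm:semilinear}. Let $\sigma'=\sigma$. By Theorem~\ref{thm:semilinear} and Proposition~\ref{prop:evident}(b), the two pre-semifields are isotopic exactly when, for some $\rho$, there is an $F$-linear isotopism from $\P^\rho$ to $\P'$. By Proposition~\ref{prop:linear}, this means that $T^\rho$ and $T'$ are conjugate, that $a^\rho/a'=\mu^\sigma/\mu$ for some $\mu\in F^*$, and that $r^\rho=r'$. Lemma~\ref{lem:T}(b) turns the first condition into $\chi_{T'}=\chi_T^\rho$. Hilbert's Theorem~90 turns the second into $\Nm(a')=\Nm(a)^\rho$.
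\qed
\end{proof}

The same arguments determine the autotopism group and the nuclei.

\begin{corollary}\label{cor:aut}
The autotopism group of $P(\sigma,T,a,r)$ has a normal subgroup isomorphic to $\F_{q^3}^*\times\F_q^*$. The quotient is isomorphic to the stabilizer of $(\chi_T,\Nm(a),r)$ in $\Aut(F)$. All three nuclei of an associated semifield have order $q$.
\end{corollary}
\begin{proof}
Sending an autotopism to its automorphism of $F$ is a homomorphism. By the proof of Theorem~\ref{thm:isotopy}, its image is the stated stabilizer. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:T}(c), its kernel consists of the triples $(\mu\Lambda^2L,L,\mu L)$ with $L\in K[T^m]^*$ and $\mu\in K^*$.

The multiplicative groups of the three nuclei are isomorphic to the three groups of autotopisms in which one prescribed component is the identity. Such an autotopism is $F$-linear. Its component $L$ is a scalar, since $\Lambda^2L$ is scalar only if $L$ is. Thus $L\in K^*$, and each of the three groups has order $q-1$.
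\qed
\end{proof}

\section{Counting the number of non-isotopic semifields}\label{sec:count}

We write $\varphi$ for Euler's totient function.

\begin{theorem}\label{thm:count}
Let $q=p^e$ and $m\ge3$. Let $C(q,m)$ be the number of isotopy classes among the pre-semifields $P(\sigma,T,a,r)$ of order $q^{3m}$, and put
\[
R=\frac{\varphi(m)\,(q^3-q)(q-2)(q^m-2)}{6em}.
\]
Then
\[
R\ \le\ C(q,m)\ \le\ R\left(1+\frac{em\,q^{m/2}}{q^m-2}\right).
\]
\end{theorem}
\begin{proof}
The generators of $\Gal(F/K)$ form $\varphi(m)/2$ pairs $\{\sigma,\sigma^{-1}\}$. By Theorem~\ref{thm:isotopy}, different pairs give disjoint sets of isotopy classes, and the two members of a pair give the same set.

Fix $\sigma$. Let $\mathcal X$ be the set of triples $(f,\nu,r)$, where $f$ is a monic irreducible cubic over $K$, $\nu\in K\setminus\{0,1\}$ and $r\in F\setminus\{0,1\}$. Then
\[
|\mathcal X|=\tfrac13(q^3-q)(q-2)(q^m-2).
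\]
By Lemma~\ref{lem:T}(b) and the surjectivity of the norm, every element of $\mathcal X$ occurs as $(\chi_T,\Nm(a),r)$. By Theorem~\ref{thm:isotopy}, the isotopy classes for this $\sigma$ correspond to the orbits of $\Aut(F)$ on $\mathcal X$. This group has order $em$, which gives the lower bound. A non-trivial automorphism fixes at most $q^{m/2}$ elements of $F$, and hence at most $|\mathcal X|\,q^{m/2}/(q^m-2)$ elements of $\mathcal X$. The upper bound now follows from the orbit-counting lemma.
\qed
\end{proof}

\begin{corollary}\label{cor:count}
Fix $m\ge3$. As $N=p^n$ tends to infinity with $3m\mid n$, we have
\[
s(N)\ \ge\ (1-o(1))\,\frac{\varphi(m)}{2n}\,N^{(m+4)/(3m)} .
\]
For $m=3$, the explicit bound~\eqref{eq:intro} holds.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:count} with $e=n/(3m)$, so that $6em=2n$.
\qed
\end{proof}

\begin{remark}
For an odd multiple $n>3$ of $3$, the best exponent is obtained by taking for $m$ the least prime factor of $n/3$. It equals $7/9$ if $9\mid n$, and it is at least $3/5$ if $15\mid n$ and at least $11/21$ if $21\mid n$.
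\end{remark}

\section{Comparison with other semifield families and conclusion}\label{sec:comparison}

Let $N=p^n$ with $p$ and $n$ odd. The following sizes are given up to factors that are polynomial in $n$.
\begin{itemize}
\item The generalized twisted fields give about $p^t$ classes, where $t$ is the largest divisor of $n$ below $n/2$ (see~\cite{Purpura} and~\cite[Section~6]{GKT}). This is at most $N^{1/3}$.
\item A cyclic semifield of order $q^{dk}$ is built from a field automorphism of order $d>1$ and an irreducible polynomial of degree $k$ over $\F_q$. There are at most $q^k$ classes~\cite{KL}; for the exact number see~\cite{SZ}. Here $d\ge3$, so this is again at most $N^{1/3}$.
\item Sheekey's extension of the cyclic semifields~\cite{Sheekey} adds a parameter from $\F_{q^d}$. We know of no count of its isotopy classes. For $d=1$ or $k=1$ it gives fields and twisted fields. Otherwise $d,k\ge3$, and there are only $q^{d+k}\le N^{2/3}$ choices of parameters.
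\item The commutative pre-semifields in Remark~\ref{rem:GK} give at most $q^3\le N^{1/3}$ classes, by Lemma~\ref{lem:T}(b).
\item The family of Nagy and Zhou~\cite{NZ} has at most $\varphi(d)$ classes in dimension $d$ over a given centre.
\end{itemize}
Hence, for odd multiples $n$ of $9$ and large $N$, almost all members of our family with $m=3$ lie outside these families. To our knowledge it is the largest family known in odd non-square order. Its exponent $7/9$ also exceeds the exponent $2/3$ of the Taniguchi semifields~\cite{GKT}.

The gap to square orders remains wide. The exponent in~\cite{KSZ} is unbounded, because every quadratic step in a tower of fields contributes about $N$ new choices. We have found no such iteration in odd dimension. Our construction is tied to dimension three, the only positive dimension in which $V$ and $\Lambda^2V$ have the same size. It is open whether $s(N)$ is superpolynomial along odd non-square orders, and we do not even know whether $s(N)\ge N$ for infinitely many of them. The question of superpolynomial growth for commutative semifields of odd order~\cite[Problem~5.1]{KSZ} is open as well.

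\end{document}
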